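\documentclass[a4paper,12pt,titlepage=false]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{pdfborder={0 0 0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\Proj}{Proj}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bG}{\bar{\mathcal{G}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
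\newcommand{\cT}{\mathcal{T}}

\title{\large Indecomposable modules for domestic finite group schemes\\ via binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\footnotesize
\textsc{Abstract.}
We give a short proof of Kirchhoff's classification of the indecomposable modules of the amalgamated
polyhedral group schemes over an algebraically closed field of characteristic $p>2$. Each non-projective
indecomposable module is presented by an equivariant matrix pencil. Singular pencils lead to Weyl modules and
their duals, and regular pencils are classified by a graded Jordan normal form. The proof is the same for all
these group schemes. It needs neither Auslander-Reiten theory nor the earlier classifications of Premet and
Farnsteiner, which it contains as special cases.
\end{abstract}

\section*{Introduction}

A representation-infinite tame algebra is called domestic if the number of one-parameter families needed to
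describe its indecomposable modules is bounded independently of the dimension. The first example is the path
algebra of the Kronecker quiver, whose modules are matrix pencils. Finite groups have domestic group algebras
only in characteristic $2$, whereas finite group schemes supply examples in every odd characteristic.

Let $k$ be algebraically closed of characteristic $p>2$. An \emph{amalgamated polyhedral group scheme} is the
image in $PSL(2)$ of a product $SL(2)_1\tilde\G$, where $SL(2)_1$ is the first Frobenius kernel and
$\tilde\G\subseteq SL(2)$ is finite and linearly reductive. Farnsteiner \cite{Fa06,Fa12} showed that these group
schemes account for the principal blocks of all domestic finite group schemes, and he determined their blocks up
to Morita equivalence. The indecomposable modules themselves were listed by Premet \cite{Pr} for $SL(2)_1$, by
Farnsteiner \cite{Fa09} for the infinitesimal groups $SL(2)_1T_r$, and by Kirchhoff \cite[7.3, 7.4]{Ki1} in
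general (see also \cite{Ki3}). The proof in \cite{Ki1} starts from the two earlier lists. It builds the periodic
modules from Voigt's filtration of an induced module and recognizes them by almost split sequences. Their
stabilizers are found with the help of the list of polyhedral group schemes, and induced modules are decomposed
by Clifford theory for Hopf-Galois extensions.

Here we prove Kirchhoff's theorem without any of these steps. Two observations make this possible. First, the
space of binary forms of degree $p+a$ is a projective $SL(2)_1$-module modulo its socle, and the whole group
$SL(2)$ acts on it. The classical passage from modules to pencils is therefore equivariant. Second, Premet's
periodic modules are dual to spaces of binary forms modulo a power of a linear form $\ell$. Since
$\ell^{p^r}$ is fixed by $SL(2)_r$, the required extensions of these modules to larger groups can simply be
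written down.

Section \ref{sec:forms} collects the standard facts we use and proves the first observation. In section
\ref{sec:pencils} we pass to pencils and to sheaves on the projective line. The only classification of
indecomposable objects that we quote is Kronecker's, for ordinary pencils. Section \ref{sec:periodic} treats the
periodic modules. The main results are Theorems \ref{thm:cx1} and \ref{thm:cx2} in the last section, where we
also determine the tubes and work out the dihedral case. One point of \cite[7.4]{Ki1} has to be adjusted,
because Weyl modules of odd highest weight do not always extend to the subgroup of $PSL(2)$ in question; see
Remark \ref{rmk:parity}.

Several of our ingredients are well known. The reduction of restricted $\mathfrak{sl}(2)$-modules to pencils
goes back to Drozd, Fischer and Rudakov \cite{Dr,Fi,Ru}. The dictionary between pencils and sheaves is the
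simplest case of Beilinson's theorem \cite{Be}. Equivariant sheaves on $\P^1$ have been related to tame quivers
by Geigle and Lenzing \cite{GL}, Kirillov \cite{Kir} and Brav \cite{Br}, and other sheaves attached to
$\mathfrak{sl}(2)$-modules are computed in \cite{St}. The reduction in Lemma \ref{lem:average} is also the
starting point of Kirchhoff's proofs, and the ranks of the tubes were identified with ramification indices in
\cite{Ki2}.

Modules over group schemes are finite-dimensional, sheaves are coherent, and unadorned tensor products of
modules are taken over $k$.

\section{Binary forms and the modules of $SL(2)_1$}\label{sec:forms}

Put $\cN:=SL(2)_1$, so that $k\cN=U_0(\mathfrak{sl}(2))$, and let $J$ be the radical of this algebra. We write
$T\subseteq B\subseteq SL(2)$ for the diagonal and the upper triangular matrices, $T_r$ for the $r$-th Frobenius
kernel of $T$, and $w_0:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The letter $a$ always
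denotes an element of $\{0,\dots,p-2\}$, and $a':=p-2-a$. As $p$ is odd, we have $a\neq a'$.

Let $R=k[x,y]=\bigoplus_dR_d$ be the symmetric algebra of the standard module. The line $kx$ has stabilizer
$B$, and the standard basis of $\mathfrak{sl}(2)$ acts by $e=x\partial_y$, $f=y\partial_x$ and
$h=x\partial_x-y\partial_y$. The group $\cN$ acts trivially on the subalgebra $Q:=k[x^p,y^p]$, which we grade by
$Q_n:=Q\cap R_{np}$. The Weyl module of highest weight $d$ is $V(d):=R_d^*$. For $d=sp+a$ with $s\geq1$,
Premet's submodule $W(d)\subseteq V(d)$ is the annihilator of $x^{sp}R_a$. Thus, for $g\in SL(2,k)$,
\begin{equation}\label{eq:W}
g.W(d)=(R_d/\ell^{sp}R_a)^*,\qquad\text{where }\ell:=gx.
\end{equation}

The complexity $\cx(M)$ of a module is the rate of growth of its minimal projective resolution. We use the
following standard facts.
\begin{enumerate}[(F1)]
\item The simple $\cN$-modules are $R_0,\dots,R_{p-1}$. They are self-dual, and $R_{p-1}$ is projective. The
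projective cover $P(a)$ of $R_a$ is injective, has dimension $2p$, and has radical layers $R_a$,
$R_{a'}\oplus R_{a'}$, $R_a$ (\cite{Po}).
\item The complexity of an $\cN$-module $N\neq0$ is the dimension of its rank variety, which consists of $0$ and
the nilpotent $u\in\mathfrak{sl}(2)$ such that $N$ is not free over $k[u]/(u^p)$ (\cite{FP}). In particular,
$\cx(N)=\cx(N^*)$, and $\cx(N)=2$ if $p\nmid\dim N$.
\item A finite group scheme $\cH$ is linearly reductive if and only if $\cH^0$ is diagonalizable and
$p\nmid|\cH(k)|$ (Nagata's theorem, \cite[IV, \S3, 3.6]{DG}).
\end{enumerate}

\begin{lem}\label{lem:E}
The $\cN$-module $E_a:=R_{p+a}$ is isomorphic to $P(a')/J^2P(a')$. Multiplication is an $SL(2)$-linear
isomorphism from $Q_1\otimes R_a$ onto its radical.
\end{lem}
\begin{proof}
Let $m_i:=x^iy^{p+a-i}$. The $m_i$ with $i\leq a$ or $i\geq p$ form a basis of $Q_1R_a\cong Q_1\otimes R_a$.
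Each $m_i$ with $a<i<p$ spans an eigenspace of $h$, so a submodule not contained in $Q_1R_a$ contains one of
them. Such an $m_i$ generates $E_a$, because $fm_j=jm_{j-1}$ and $em_j=(p+a-j)m_{j+1}$. Hence $Q_1R_a$ is the
unique maximal submodule. It is semisimple of codimension $a'+1$, so $E_a$ is a quotient of $P(a')/J^2P(a')$.
Both modules have dimension $p+a+1$.
\end{proof}

From now on, $\G\subseteq SL(2)$ is a finite subgroup scheme containing $\cN$ such that $\cH:=\G/\cN$ is
linearly reductive. The case $\G=\cN$ is allowed. Let $\cC_a$ be the category of those $\G$-modules whose
restriction to $\cN$ is a quotient of a direct sum of copies of $E_a$.

\begin{lem}\label{lem:average}
Let $M$ be an indecomposable $\G$-module.
\begin{enumerate}[(a)]
\item There is an indecomposable $\cN$-module $N$ such that $M$ is a direct summand of $\ind_\cN^\G N$ and
$\cx_\G(M)=\cx_\cN(M)=\cx_\cN(N)$.
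\item If $M$ is not projective, then it belongs to exactly one of the categories $\cC_a$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For every $\G$-module $V$, the tensor identity gives
\begin{equation}\label{eq:tensor}
\ind_\cN^\G\res_\cN^\G V=k\G\otimes_{k\cN}V\cong V\otimes k\cH .
\end{equation}
The trivial module is a summand of $k\cH$. So $M$ is a summand of $\ind_\cN^\G\res_\cN^\G M$, and hence of
$\ind_\cN^\G N$ for an indecomposable summand $N$ of $\res_\cN^\G M$. Both functors are exact and preserve
projectives, whence $\cx_\G(M)\leq\cx_\cN(N)\leq\cx_\cN(M)\leq\cx_\G(M)$.

(b) The module $N$ is not projective, so it has no non-zero injective submodule. Its projective cover therefore
kills the socle of each indecomposable summand, and $R_{p-1}$ is not such a summand. By Lemma \ref{lem:E} we get
$N\cong(\bigoplus_aE_a^{n_a})/L$, with $L$ contained in the semisimple module
$\bigoplus_a(Q_1\otimes R_a)^{n_a}$. The terms of the last sum are its isotypic components, so $L$ decomposes
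along them. Thus only one $n_a$ is non-zero. By \eqref{eq:tensor}, $M$ is a quotient of
$(E_a\otimes k\cH)^{n_a}$ and lies in $\cC_a$. The index $a$ is determined by the top of $\res_\cN^\G M$.
\end{proof}

\section{Pencils and sheaves}\label{sec:pencils}

By a \emph{pencil} we mean a pair $(A,K)$ consisting of an $\cH$-module $A$ and a submodule
$K\subseteq A\otimes Q_1$. A morphism $(A,K)\to(\tilde A,\tilde K)$ is an $\cH$-linear map $A\to\tilde A$ that
carries $K$ into $\tilde K$. After a choice of bases, the inclusion of $K$ is a matrix of linear forms in $x^p$
and $y^p$. The pencil is \emph{regular} if this matrix is square with non-zero determinant. Kronecker's theorem
(\cite[Ch.~XII]{Ga}, \cite[VIII.7]{ARS}) contains the following statement.
\begin{enumerate}
\item[(F4)] Let $\cH$ be trivial. An indecomposable pencil $(A,K)$ that is not regular satisfies
$\dim A-\dim K=\pm1$, and it is determined up to isomorphism by $\dim A$ and $\dim K$.
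\end{enumerate}

We regard $K\otimes R_a\subseteq A\otimes Q_1\otimes R_a$ as a $\G$-submodule of $A\otimes E_a$ and put
\[M_a(A,K):=(A\otimes E_a)/(K\otimes R_a).\]
Over $\cN$, the top of this module consists of $\dim A$ copies of $R_{a'}$, and
\begin{equation}\label{eq:dim}
\dim M_a(A,K)=p\dim A+(a+1)(\dim A-\dim K).
\end{equation}

\begin{prop}\label{prop:pencil}
The functor $M_a$ is an equivalence from the category of pencils to $\cC_a$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:E}, the functor $\Hom_\cN(E_a,-)$ is exact on modules killed by $J^2$, and the dimension of
its value is the multiplicity of the composition factor $R_{a'}$. As $a\neq a'$, we have $\End_\cN(E_a)=k$ and
$\Hom_\cN(E_a,R_a)=0$. It follows that $\Hom_\cN(E_a,M_a(A,K))=A$. A $\G$-linear map
$M_a(A,K)\to M_a(\tilde A,\tilde K)$ is therefore induced by a unique $\cH$-linear map $A\to\tilde A$, which
must carry $K$ into $\tilde K$. So $M_a$ is fully faithful.

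Given $M\in\cC_a$, consider the $\cH$-module $A:=\Hom_\cN(E_a,M)$. The evaluation map $A\otimes E_a\to M$ is
$\G$-linear and surjective, and $\Hom_\cN(E_a,-)$ turns it into an isomorphism. Its kernel $L$ thus has no
composition factor $R_{a'}$ and lies in $A\otimes Q_1\otimes R_a$. Hence $L=K\otimes R_a$ for the
$\cH$-submodule $K:=\Hom_\cN(R_a,L)$ of $A\otimes Q_1$.
\end{proof}

A module in $\cC_a$ will be called \emph{regular} if its pencil is regular. This depends only on its restriction
to $\cN$.

The group $\cH$ acts on the projective line $\P:=\Proj Q$ and on its line bundles $\cO(n)$. The inclusion
$Q\subseteq R$ defines the Frobenius morphism $\varphi:\Proj R\to\P$. It is $\G$-equivariant and flat, and
$\varphi^*\cO(1)=\cO(p)$. To an $\cH$-equivariant sheaf $\cF$ on $\P$ we attach the $\G$-module
\[\Phi_a(\cF):=H^0\bigl(\Proj R,\ \varphi^*\cF\otimes\cO(p+a)\bigr).\]

\begin{prop}\label{prop:sheaf}
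On equivariant sheaves that are generated by global sections, $\Phi_a$ is a fully faithful functor with values
in $\cC_a$. It restricts to an equivalence between the equivariant torsion sheaves and the regular modules in
$\cC_a$.
\end{prop}
\begin{proof}
Let $\cF$ be generated by $A:=H^0(\cF)$. The kernel $\cK$ of $A\otimes\cO\to\cF$ is a vector bundle with
$H^0(\cK)=H^1(\cK)=0$. Since vector bundles on $\P$ split, it is a direct sum of copies of $\cO(-1)$. With
$K:=H^0(\cK(1))\subseteq A\otimes Q_1$ we obtain a functorial, equivariant exact sequence
\begin{equation}\label{eq:res}
0\to K\otimes\cO(-1)\to A\otimes\cO\to\cF\to0 .
\end{equation}
Conversely, let $(A,K)$ be a pencil for which $K\otimes\cO(-1)\to A\otimes\cO$ is injective. As $\cO(-1)$ has no
cohomology, the construction above recovers $(A,K)$ from the cokernel. So $\cF\mapsto(A,K)$ is an equivalence
onto the category of these pencils. Torsion sheaves are generated by global sections, and they correspond to the
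generically bijective maps, that is, to the regular pencils.

Now pull \eqref{eq:res} back along $\varphi$, twist by $\cO(p+a)$ and take sections. Since $H^1(\cO(a))=0$, the
result is an exact sequence
\[0\to K\otimes R_a\to A\otimes R_{p+a}\to\Phi_a(\cF)\to0 .\]
Thus $\Phi_a(\cF)\cong M_a(A,K)$ naturally, and Proposition \ref{prop:pencil} applies.
\end{proof}

Let $\mathcal V$ be the following list of $SL(2)$-modules:
\[V(d)\quad(d\geq0),\qquad V(d)^*\quad(d\geq p),\qquad\text{where }d\not\equiv-1\pmod p.\]

\begin{prop}\label{prop:N}
Over $\cN$, the modules in $\mathcal V$ are pairwise non-isomorphic and have endomorphism ring $k$ and
complexity $2$. Every other non-projective indecomposable $\cN$-module is regular and has complexity $1$.
\end{prop}
\begin{proof}
We take $\G=\cN$. For $n\geq1$, the module $R_{np+a}=\Phi_a(\cO(n-1))$ lies in $\cC_a$ and has endomorphism ring
$k$ by Proposition \ref{prop:sheaf}. As $R_a$ is simple, all modules in $\mathcal V$ have endomorphism ring $k$.
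They have complexity $2$ by (F2). The module $R_{(n-1)p+a'}$ contains $x^{(n-1)p}R_{a'}\cong R_{a'}$, so its dual
has $R_{a'}$ in its top and lies in $\cC_a$ by Lemma \ref{lem:average}(b). Hence the members of $\mathcal V$ in
$\cC_a$ are
\[V(np+a)^*\quad\text{and}\quad V((n-1)p+a')\qquad(n\geq1),\]
of dimensions $np+(a+1)$ and $np-(a+1)$. The numbers $0$ and $\pm(a+1)$ are distinct modulo $p$, so these
modules are pairwise non-isomorphic.

Let $N=M_a(A,K)$ be indecomposable. By (F4) and \eqref{eq:dim}, we have $\dim N=np+\delta(a+1)$ with
$n=\dim A\geq1$ and $\delta=\dim A-\dim K\in\{0,\pm1\}$. This number determines $n$ and $\delta$. If
$\delta=\pm1$, then by (F4) it determines $N$ within $\cC_a$, so $N$ is one of the modules just displayed. If
$\delta=0$, then $N$ is regular of dimension $np$, and its projective cover $P(a')^n$ has dimension $2np$. The
Heller shift $\Omega N$ is then non-projective and indecomposable of dimension $np$, hence again regular. By
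induction all $\Omega^jN$ have dimension $np$, so $\cx(N)=1$.
\end{proof}

\section{Realizations of periodic modules}\label{sec:periodic}

By (F3), the action of $\cH^0$ on $Q_1$ is diagonalizable. After conjugating $\G$ we may assume that $x^p$ and
$y^p$ are eigenvectors. Then $\G^0=\cN T_r$ for some $r\geq1$.

For $g\in SL(2,k)$ put $\ell:=gx$. We identify the coset $\xi=gB$ with the zero of $\ell^p$ in $\P$, and we
define
\[
\G_\xi:=\G^0\rtimes(\G(k)\cap gBg^{-1}),\qquad
(q_\xi,\cN_\xi):=
\begin{cases}
(p,\ \cN)&\text{if }g\in B\cup w_0B,\\
(p^r,\ \G^0)&\text{otherwise.}
\end{cases}
\]
Note that $\G_\xi$ contains $\G^0$ even if $\G^0$ does not fix $\xi$. When $\xi$ is understood, we write $q$ for
$q_\xi$. Let $X_\xi$ be the character group $X(\G_\xi/\cN_\xi)$.

\begin{lem}\label{lem:gamma}
There are a character $\gamma$ of $\G_\xi$ with kernel $\cN_\xi$ and a basis $\ell,\ell'$ of $R_1$ such that
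$\G_\xi$ acts on $\ell^q$ by $\gamma$ and on $\ell'^q$ by $\gamma^{-1}$. In particular, $\G_\xi/\cN_\xi$ is
diagonalizable and $X_\xi$ is generated by $\gamma$.
\end{lem}
\begin{proof}
The group $\G_\xi$ acts on the plane $kx^q+ky^q$ of $q$-th powers of linear forms, with determinant $1$ and
kernel $\cN_\xi$. The line $k\ell^q$ is stable under $\G(k)\cap gBg^{-1}$. It is also stable under $\G^0$: in
the first case $\ell\in kx\cup ky$ and $\G^0$ acts diagonally, and in the second case $\G^0$ acts trivially. By
(F3) the group $\G_\xi/\cN_\xi$ is linearly reductive, so there is a stable complement $k\ell'^q$.
\end{proof}

By \eqref{eq:W} and the lemma, $g.W(lq+a)$ is a $\G_\xi$-submodule of $V(lq+a)$ for every $l\geq1$. These are
the modules we shall induce. To see that nothing else is needed, let $\cO_\xi$ be the local ring of $\P$ at
$\xi$, and consider its element $t:=\ell^q/\ell'^q$. It has weight $\gamma^2$ and vanishes to order $q/p$.

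\begin{lem}\label{lem:jordan}
The category of $\G_\xi/\cN$-equivariant $\cO_\xi$-modules of finite length is equivalent to the category of
finite-dimensional $X_\xi$-graded vector spaces with a nilpotent operator of degree $\gamma^2$. Its
indecomposable objects are the pairwise non-isomorphic modules $\cO_\xi/(t^l)\otimes k_\alpha$ with $l\geq1$ and
$\alpha\in X_\xi$.
\end{lem}
\begin{proof}
Put $D:=\cN_\xi/\cN$ and $\cO':=k[t]_{(t)}$. We claim that $\cT\mapsto\cT^D$ is an equivalence onto the
$\G_\xi/\cN_\xi$-equivariant $\cO'$-modules of finite length, with inverse $\cO_\xi\otimes_{\cO'}-$.

If $q=p$, then $D$ is trivial and $\cO'=\cO_\xi$. Otherwise $D=T_r/T_1\cong\mu_{q/p}$, and $z:=x^p/y^p$ is a
unit of $\cO_\xi$. As $p$ is odd, the weight of $z$ generates $X(D)$. The weight space decomposition of any
equivariant $\cO_\xi$-module $\cT$ is therefore
\[\cT=\bigoplus_{0\leq j<q/p}z^j\,\cT^D .\]
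This holds in particular for $\cO_\xi$, whose ring of invariants is
$\cO_\xi\cap k(z^{q/p})=\cO_\xi\cap k(t)=\cO'$. Hence the natural maps $\cO_\xi\otimes_{\cO'}\cT^D\to\cT$ and,
for an $\cO'$-module $\cT'$, $\cT'\to(\cO_\xi\otimes_{\cO'}\cT')^D$ are bijective. This proves the claim.

By Lemma \ref{lem:gamma}, an equivariant $\cO'$-module of finite length is just an $X_\xi$-graded space on which
$t$ acts nilpotently with degree $\gamma^2$. The usual construction of a Jordan basis, carried out with
homogeneous complements, yields a homogeneous Jordan basis. So the indecomposable objects are the Jordan blocks
$\cO'/(t^l)\otimes k_\alpha$. Here $l$ is the dimension and $\alpha$ is the degree of the cokernel of $t$.
\end{proof}

Let $C_\G\subseteq SL(2,k)$ be a set of representatives for the orbits of $\G(k)$ on $SL(2,k)/B$.

\begin{prop}\label{prop:periodic}
The modules
\[\ind_{\G_\xi}^\G\bigl(g.W(lq_\xi+a)\otimes k_\alpha\bigr)
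\qquad(0\leq a\leq p-2,\quad g\in C_\G,\quad\xi=gB,\quad l\geq1,\quad\alpha\in X_\xi)\]
represent each isomorphism class of indecomposable $\G$-modules of complexity $1$ exactly once.
\end{prop}
\begin{proof}
By Lemma \ref{lem:average} and Proposition \ref{prop:N}, an indecomposable $\G$-module has complexity $1$ if and
only if it is a regular module in some $\cC_a$. By Proposition \ref{prop:sheaf}, these are the modules
$\Phi_a(\cT)$ with $\cT$ an indecomposable equivariant torsion sheaf, and both $a$ and the isomorphism class of
$\cT$ are unique.

An equivariant torsion sheaf is the direct sum of its stalks. The infinitesimal group $\G^0$ preserves each
stalk, and $\G(k)$ permutes them. So an indecomposable $\cT$ is supported on a single orbit, say that of
$\xi=gB$ with $g\in C_\G$. The functor $\cT\mapsto\cT_\xi$ is an equivalence from the equivariant sheaves
supported on this orbit to the category of Lemma \ref{lem:jordan}. Its inverse takes the direct sum of the
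translates under $\G(k)/\G_\xi(k)$, and accordingly $\Phi_a(\cT)\cong\ind_{\G_\xi}^\G\Phi_a(\cT_\xi)$.

The indecomposable objects of Lemma \ref{lem:jordan} have lengths $m=lq/p$, and twisting by $\cO(m-1)$ permutes
those of length $m$. We may therefore list the latter, still without repetition, as
\[\cT_\xi=\bigl(\cO(m-1)/\ell^{lq}\cO(-1)\bigr)\otimes k_\alpha\qquad(\alpha\in X_\xi).\]
Pulling back and twisting gives $\bigl(\cO(lq+a)/\ell^{lq}\cO(a)\bigr)\otimes k_\alpha$ on $\Proj R$. Hence
\[\Phi_a(\cT_\xi)\cong(R_{lq+a}/\ell^{lq}R_a)\otimes k_\alpha .\]
Finally, duality permutes the indecomposable modules of complexity $1$. It commutes with induction from
$\G_\xi$, because $\G_\xi\supseteq\G^0$. The assertion now follows from \eqref{eq:W}.
\end{proof}

\section{Modules of domestic group schemes}\label{sec:main}

Let $\bG\subseteq PSL(2)$ be a finite subgroup scheme containing $PSL(2)_1$ such that $\bG/PSL(2)_1$ is linearly
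reductive. Every amalgamated polyhedral group scheme is of this kind. So is every finite subgroup scheme that
contains $PSL(2)_1$ and has a tame principal block (\cite{Fa06}); this is the setting of \cite[7.4]{Ki1}.

The preimage $\G\subseteq SL(2)$ of $\bG$ satisfies our standing assumption, and we normalize it as in section
\ref{sec:periodic}. We identify $\cN$ and $\G^0$ with their images in $\bG$ and put
$\bG_\xi:=\G_\xi/\{\pm1\}$. The $\bG$-modules are the $\G$-modules on which $-1$ acts trivially. Since $p$ is
odd, $k\bG$ is a direct factor of $k\G$, so complexity can be computed over either group. By Lemma
\ref{lem:average} and Proposition \ref{prop:N}, a non-projective indecomposable module has complexity $1$ or
$2$.

The element $-1$ acts on $V(d)$ by $(-1)^d$, and $\gamma(-1)=-1$. For $\xi=gB$ we thus obtain $\bG_\xi$-modules
\[Y(a,g,l):=g.W(d)\otimes k_{\gamma^d},\qquad\text{where }d=lq_\xi+a.\]

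\begin{thm}[{cf.\ \cite[7.3]{Ki1}}]\label{thm:cx1}
Up to isomorphism, the indecomposable $\bG$-modules of complexity $1$ are exactly the modules
\[\ind_{\bG_\xi}^{\bG}\bigl(Y(a,g,l)\otimes k_\alpha\bigr)
\qquad(0\leq a\leq p-2,\quad g\in C_\G,\quad\xi=gB,\quad l\geq1),\]
where
\begin{enumerate}[(a)]
\item $\alpha\in X(\bG_\xi/\cN)$ if $g\in B\cup w_0B$, and
\item $\alpha\in X(\bG_\xi/\G^0)$ otherwise.
\end{enumerate}
The module determines $a$, $g$, $l$ and $\alpha$.
\end{thm}
\begin{proof}
Since $\gamma\in X_\xi$, we may replace $g.W(lq_\xi+a)$ by $Y(a,g,l)$ in Proposition \ref{prop:periodic}. The
central element $-1$ then acts on the induced module by $\alpha(-1)$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:cx1} agrees with the formulation in \cite{Ki1}, where the modules are induced from the
stabilizer of $Y(a,g,l)$ and $Y(a,g,l)$ is constructed differently. Twisting by $u\in\G(k)$ turns the
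$\cN$-module $g.W(d)$ into $ug.W(d)$. By Proposition \ref{prop:periodic} for $\cN$, these two are isomorphic
only if $u\xi=\xi$. So $\bG_\xi$ is the stabilizer of the $\G^0$-module $Y(a,g,l)$. Next, the theorem for the
group $\bG_\xi$ shows that every $\bG_\xi$-module restricting to $g.W(d)$ over $\cN$ is some
$Y(a,g,l)\otimes k_\alpha$, with $\alpha$ as in (a) or (b). The theorem therefore holds for any choice of these
extensions.
\end{rmk}

\begin{thm}[{cf.\ \cite[7.4]{Ki1}}]\label{thm:cx2}
Up to isomorphism, the indecomposable $\G$-modules of complexity $2$ are exactly the pairwise non-isomorphic
modules
\[V(d)\otimes S\quad(d\geq0),\qquad V(d)^*\otimes S\quad(d\geq p),\]
where $d\not\equiv-1\pmod p$ and $S$ runs through the simple $\G/\cN$-modules. The indecomposable $\bG$-modules
of complexity $2$ are those for which $-1$ acts on $S$ by $(-1)^d$.
\end{thm}
\begin{proof}
Let $V\in\mathcal V$, and let $S$ and $S'$ be simple $\cH$-modules. As $\End_\cN(V)=k$, we have
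\[\Hom_\G(V\otimes S,V\otimes S')=\bigl(\End_\cN(V)\otimes\Hom_k(S,S')\bigr)^{\cH}=\Hom_\cH(S,S').\]
Moreover, $V\otimes S$ restricts to $V^{\dim S}$ over $\cN$. Hence $V\otimes S$ is indecomposable of complexity
$2$ and determines $V$ and $S$.

Conversely, let $M$ be indecomposable of complexity $2$. By Lemma \ref{lem:average} and Proposition
\ref{prop:N}, it is a summand of $\ind_\cN^\G\res_\cN^\G V\cong V\otimes k\cH$ for some $V\in\mathcal V$. As
$k\cH$ is semisimple, $M\cong V\otimes S$ with $S$ simple. The last assertion is clear.
\end{proof}

\begin{rmk}\label{rmk:parity}
The list in \cite[7.4]{Ki1} is written in terms of $\bG$-modules $\tilde V(d)$ that extend the $\cN$-module
$V(d)$. By the theorem, such an extension has the form $V(d)\otimes k_\varepsilon$ with $\varepsilon\in X(\cH)$
and $\varepsilon(-1)=(-1)^d$. Whenever it exists, our modules are the $\tilde V(d)\otimes S$ and
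$\tilde V(d)^*\otimes S$ with $S$ a simple $\bG/\cN$-module, exactly as stated there. If $d$ is odd and $-1$ is
a commutator in $\cH(k)$, as for the binary tetrahedral, octahedral and icosahedral groups, then there is no such
$\varepsilon$, and the parity condition on $S$ must be used instead. The list in \cite{Ki1} also includes the
case $d=p-1$. The modules $V(p-1)\otimes S$ are projective, and the same computation of homomorphisms shows that
they are indecomposable and pairwise non-isomorphic.
\end{rmk}

This completes the classification. It also gives the tubes of the stable Auslander-Reiten quiver.

\begin{prop}\label{prop:tubes}
For fixed $a$ and $g$, the modules of Theorem \ref{thm:cx1} form a component of the stable Auslander-Reiten
quiver of $\bG$. It is a tube whose rank is the order of $\bG_\xi/\cN_\xi$, and $l$ is the quasi-length.
\end{prop}
\begin{proof}
Let $\cR_a$ be the category of regular $\bG$-modules in $\cC_a$. A regular indecomposable $\cN$-module is not
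simple, so its socle is its radical. Hence a $\bG$-module lies in $\cR_a$ if and only if, over $\cN$, it has
complexity at most $1$, its top is a sum of copies of $R_{a'}$, and its socle is a sum of copies of $R_a$. (The
last two conditions exclude projective summands.) In particular, $\cR_a$ is closed under extensions.

If $N\in\cC_a$ is a regular indecomposable $\cN$-module, then $\Omega N$ is a regular submodule of some
$P(a')^n$. Its socle is a sum of copies of $R_{a'}$, so it lies in $\cC_{a'}$. The Auslander-Reiten translation
$\tau$ of a finite group scheme is $\Omega^2$ followed by a twist with a character, and characters are trivial on
$\cN$. Using Lemma \ref{lem:average}(b) to rule out projective summands over $\cN$, we see that $\tau$ maps each
$\cR_a$ into itself. As $\tau$ permutes the indecomposable modules of complexity $1$, so does $\tau^{-1}$. Thus
the almost split sequences starting or ending in $\cR_a$ lie in $\cR_a$, and the corresponding components can be
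computed inside this category.

By the proof of Proposition \ref{prop:periodic}, $\cR_a$ is a direct sum over $g\in C_\G$ of categories of graded
spaces as in Lemma \ref{lem:jordan}. The trivial action of $-1$ confines the degrees to one coset of
$\langle\gamma^2\rangle$. These graded spaces are the nilpotent representations of an oriented cycle with
$|\langle\gamma^2\rangle|=|\bG_\xi/\cN_\xi|$ vertices. They form a tube of this rank, in which the quasi-length is
the dimension $l$ (\cite{Ri}). Passing to duals preserves tubes, ranks and quasi-lengths.
\end{proof}

The modules of complexity $2$ make up the remaining components, which are known to be Euclidean
(\cite{Fa06,Ki2}).

\begin{example}
Let $m=np^r$ with $r\geq1$ and $p\nmid n$, and let $T_{(2m)}\subseteq T$ be the subgroup scheme of order $2m$.
The amalgamated dihedral group scheme $\bG$ is the image of $\cN T_{(2m)}\langle w_0\rangle$. In the coordinate
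$z=x^p/y^p$, the group $\bG(k)$ consists of the maps $z\mapsto\zeta z$ and $z\mapsto-\zeta/z$ with $\zeta^n=1$.
For each $a$, Theorem \ref{thm:cx1} and Proposition \ref{prop:tubes} give the following modules.
\begin{enumerate}[(i)]
\item For the orbit $\{0,\infty\}$, the group $\bG_\xi$ is the image of $\cN T_{(2m)}$, and $\alpha$ runs through
$X(\mu_{np^{r-1}})$. The modules form a tube of rank $np^{r-1}$.
\item The solutions of $z^{2n}=(-1)^n$ form two orbits with $n$ points each. Here $\bG_\xi/\G^0$ has order $2$,
so there are two choices of $\alpha$. Each of the two orbits gives a tube of rank $2$.
\item For every other orbit we have $\bG_\xi=\G^0$, and the modules $\ind_{\G^0}^{\bG}Y(a,g,l)$ form a
homogeneous tube.
\end{enumerate}
Together with Theorem \ref{thm:cx2}, this recovers \cite[7.6]{Ki1}. It includes the case $n=2$, $r=1$, which is
left aside there.
\end{example}

\end{document}
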